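# A short proof of the Chen–Wu–Zhang theorems on the BCS gap equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Wu and Zhang recently proved existence, uniqueness and continuity of the positive solution of the BCS gap equation below a critical temperature, on large tori and in $\mathbb R^3$. We give an elementary proof. At each temperature and volume there is exactly one *stable* solution, and stability passes to limits. One further scalar inequality gives their results on the uniqueness and symmetry of the maximizers of the pressure. No theorem from the BCS literature is used.

## 1. Results

### Setting

Write $\langle k\rangle=(1+|k|^2)^{1/2}$, and let $C_0$ be the space of continuous functions on $\mathbb R^3$ that vanish at infinity, with the sup norm. We assume:

- **(H1)** $\xi:\mathbb R^3\to\mathbb R$ is continuous and even, and $c|k|^d\le\xi(k)\le C|k|^d$ for large $|k|$, with $c,C,d>0$.
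- **(H2)** $w\in C_0$ is even, $w\ge0$, $w(0)>0$, and $w(k)\le C\langle k\rangle^{-s}$ for some $s\ge0$ with $s+d>3$.

Assumptions 1.1 and 1.2 of Chen, Wu and Zhang [1] imply these for $\xi(k)=Q(ik)-\mu$ and $w=-\hat v/2$. Take $s=3-d+\varepsilon$ if $d\le3$, and $s=0$ if $d>3$.

Fix $\rho,w_0>0$ with $w(k)\ge w_0$ for $|k|\le\rho$, and put $L_0=2\pi/\rho$. Throughout, $T\in[0,\infty)$ and $L\in[L_0,\infty]$. For finite $L$, let $\nu_L$ be $L^{-3}$ times counting measure on $X_L=(2\pi/L)\mathbb Z^3$. On $X_\infty=\mathbb R^3$, let $d\nu_\infty=(2\pi)^{-3}dk$. Define
$$W_Lg(k)=\int w(k-q)g(q)\,d\nu_L(q),\qquad \kappa_T(E)=E\coth\frac E{2T},\qquad K_T^u=\kappa_T\big(\sqrt{\xi^2+u^2}\big),$$
where $\kappa_0(E)=E$ and $\kappa_T(0)=2T$. The gap equation is
$$u=\Phi_{T,L}(u):=W_L\big(u/K_T^u\big),\tag{1}$$
with the convention $0/0=0$.

A *solution* is a bounded function $u\ge0$ on $\mathbb R^3$ satisfying (1). For finite $L$, a solution on the lattice extends uniquely to $\mathbb R^3$ by (1). This is the extension used in [1].

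**Theorem 1.** Assume (H1) and (H2).

(a) There is a largest solution $\Delta_{T,L}$, and every nonzero solution equals it.

(b) There is $T_c(L)<\infty$ such that $\Delta_{T,L}>0$ everywhere for $T<T_c(L)$, and $\Delta_{T,L}\equiv0$ for $T\ge T_c(L)$.

(c) The map $(T,L)\mapsto\Delta_{T,L}$ is continuous from $[0,\infty)\times[L_0,\infty]$ to $C_0$.

(d) If $1/\xi$ is not locally Lebesgue integrable, then $T_c(L)>0$ for $L=\infty$ and for all large $L$.

(e) $T_c(L)\to T_c(\infty)$ as $L\to\infty$.

Parts (a)–(d) give the main theorem of [1], Theorem 1.5 there. Theorem 2 in Section 3 identifies the maximizers of the pressure. Together with (c) and (e), it gives the other main results of [1]: Corollary 1.6 and Theorems 1.7 and 1.8.

### Three corrections to the statements in [1]

Read literally, those statements fail in three places. Section 4 gives a counterexample to each. Everything else in them is proved here.

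1. The claim $T_c>0$ needs the condition in (d), which is used without being assumed in [1, Lemma 3.8]. It holds whenever $Q$ is Lipschitz at the Fermi radius, so it covers both examples of [1], $|k|^2$ and $\sqrt{1+|k|^2}$.
2. Uniqueness concerns bounded solutions, as is tacitly assumed in the proof of [1, Lemma 3.10]. Boundedness on $X_L$ is automatic if $w\in L^1(\nu_L)$, because $u/K_T^u\le1$.
3. The side claim in [1, Theorem 1.8] that $T_c(\infty)\le T_c(L)$ for large $L$ is false.

### Previous work

Existence and uniqueness of positive solutions were studied by Billard and Fano, Vansevenant, Yang, Du, and McLeod and Yang [2–6]. The kernel conditions in the fixed-point arguments of [2–4, 6] exclude convolution kernels, as noted in [7].

For $Q=|k|^2$ and $L=\infty$, Hainzl, Hamza, Seiringer and Solovej [7] characterized $T_c$ by a linear operator. For $\hat v\le0$, uniqueness of the minimizer is due to Hainzl and Seiringer [8] at $T=0$, and to Henheik and Lauritsen [9] at $T>0$. That route constructs a minimizer by the direct method, derives its Euler–Lagrange equation, and then applies spectral theory. Translation invariance of spin-singlet minimizers follows from the relative entropy inequality of Frank, Hainzl, Seiringer and Solovej [10]; see [11, 12].

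The only proof I know for general $Q$ and $L$ is that of [1]. Its proof of Theorem 1.5 combines monotone iteration with a multi-case decay bootstrap, an explicit subsolution, Sobolev inequalities, Weyl's theorem and a Perron–Frobenius argument. To handle $T=T_c$, it also uses the existence of minimizers and their first and second variations. Its other two theorems use the inequality of [10] and the Krein–Rutman theorem.

### What is new

Of these tools we keep only monotone iteration. The inequality $K_T^\Delta\ge W_L$ is known for a positive gap [1, 8, 9], where it is derived from spectral theory. We observe that:

- it holds for every iterate, by expanding a square;
- it survives limits, even when the limit is zero;
- it singles out one solution.

Uniqueness, the behaviour at $T_c$, continuity and the infinite-volume limit of the gap then all come from the same statement. For the maximizers, a tangent-line inequality replaces both the direct method and the relative entropy inequality.

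The conclusions are also somewhat stronger. Continuity is joint in $(T,L)$ and uniform in $k$, and the symmetry theorem holds at all temperatures. Neither radial symmetry nor monotonicity of $Q$ is needed.

Several ingredients are classical. Monotone iteration for (1) is used in [4, 6]. Identity (4) below is Jacobi's ground state representation, a form of the Schur test; see [15] for nonlocal versions. The links between monotone iteration, stability and uniqueness are familiar from elliptic equations [13, 14]. The normalization in Step 7 is taken from [1]. Convexity in a squared variable appears in related settings in [8, 16, 17].

## 2. Proof of Theorem 1

We drop the indices $T,L$ when they are fixed. Integrals and inner products are taken with respect to $\nu_L$.

### Elementary facts

The function $\kappa_T(E)$ is continuous on $[0,\infty)^2$ and strictly increasing in each variable. It satisfies
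$$\max(E,2T)\le\kappa_T(E)\le E+2T.$$
With $E=\sqrt{\xi^2+u^2}$ we have $u/K_T^u=(u/E)\tanh(E/2T)$. This is nondecreasing in $u\ge0$ and at most $\min(1,u/|\xi|)$. In particular, $\Phi$ preserves order.

The basic estimate is
$$\tau(R):=\sup_{k,L}\int_{|q|>R}\frac{w(k-q)}{|\xi(q)|}\,d\nu_L(q)\longrightarrow0\qquad(R\to\infty).\tag{2}$$
To prove it, choose $t\in[0,d)$ with $s+t>3$. For large $R$ the integrand is at most
$$CR^{t-d}\big(\langle k-q\rangle^{-s-t}+\langle q\rangle^{-s-t}\big).$$
The bracket has uniformly bounded integral, because unit cubes have uniformly bounded $\nu_L$-measure.

Fix a ball $B=\{|q|\le R\}$ with $\tau(R)\le\frac14$ and $\xi\ge1$ outside $B$. Put $A=4\|w\|_\infty\sup_L\nu_L(B)$. Splitting the integral at $B$ gives
$$W_L\big(1/\max(A,|\xi|)\big)\le\tfrac12.\tag{3}$$

We use three routine facts. In the first two, $|g_n|\le C/(1+|\xi|)$ with $C$ independent of $n$. This holds for $g_n=u_n/K_{T_n}^{u_n}$ whenever the $u_n\ge0$ are uniformly bounded.

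**(F1) Compactness.** *For any $L_n$, the functions $W_{L_n}g_n$ form a precompact subset of $C_0$.*

By (2) we may truncate $g_n$ to a ball. Then Arzelà–Ascoli applies, since $w\in C_0$.

**(F2) Riemann sums.** *Let $L_n\to L$, and let $Z$ be a compact $\nu_L$-null set. Suppose that, outside $Z$, $g$ is continuous and $g_n\to g$ locally uniformly. Then $W_{L_n}g_n\to W_Lg$ pointwise.*

Indeed, $\nu_{L_n}\to\nu_L$ against continuous functions of compact support. The tails are uniformly small by (2), and a small neighbourhood of $Z$ has small $\nu_{L_n}$-measure for large $n$.

**(F3) Positivity.** *Let $u=W_Lg$ be continuous, where $g\ge0$, and $g>0$ wherever $u>0$. Then $u\equiv0$ or $u>0$ everywhere.*

If $u(k)=0$, then $g=0$ a.e. on $\{|q-k|\le\rho\}$. So $u$ vanishes at all points of $X_L$ in that ball. Since $L\ge L_0$, repeated steps of length at most $\rho$ reach all of $X_L$. Hence $g=0$ a.e.

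By (F1) and (F3), every nonzero solution is continuous and everywhere positive.

### Stability

Let $\mathcal H=L^2\big((1+|\xi|)\,d\nu_L\big)$. Suppose $b>0$ and $Wb\le C(1+|\xi|)\,b$. For $f\in\mathcal H$, expanding the square gives
$$\int\frac{Wb}{b}|f|^2-\langle f,Wf\rangle=\frac12\iint w(k-q)\,b(k)b(q)\left|\frac{f(k)}{b(k)}-\frac{f(q)}{b(q)}\right|^2\ge0.\tag{4}$$
The two square terms are integrable and dominate the cross term, so everything converges absolutely. Taking $b=1/\max(A,|\xi|)$ and using (3), we get
$$\langle|f|,W|f|\rangle\le\int\max(A,|\xi|)\,|f|^2.\tag{5}$$

Call a bounded continuous function $u\ge0$ **stable at $(T,L)$** if
$$\langle f,W_Lf\rangle\le\int K_T^u|f|^2\qquad\text{for all }f\in\mathcal H.\tag{6}$$
Both sides are continuous on $\mathcal H$, the left one by (5). So it suffices to test continuous $f$ of compact support.

**Step 1. Positive supersolutions are stable.** Let $u>0$ be bounded and continuous, with $\Phi(u)\le u$. Then $b=u/K_T^u$ satisfies $Wb/b\le K_T^u$, and (4) gives (6).

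**Step 2. Stability passes to limits.** *Let $(T_n,L_n)\to(T,L)$, let $u_n$ be stable at $(T_n,L_n)$, and let $u_n\to u$ uniformly. Then $u$ is stable at $(T,L)$, and $\Phi_{T_n,L_n}(u_n)\to\Phi_{T,L}(u)$ pointwise.*

We have $K_{T_n}^{u_n}\to K_T^u$ locally uniformly. So (6) passes to the limit for each continuous $f$ of compact support.

Now let $D$ be a ball of diameter $\rho$, and test (6) with $f=1_D/(K_T^u+\epsilon)$. This gives $w_0(\int f)^2\le\int f$. Letting $\epsilon\downarrow0$, we find that every stable $u$ satisfies
$$\int_D\frac{d\nu_L}{K_T^u}\le\frac1{w_0}.\tag{7}$$
In particular, the compact set $Z=\{K_T^u=0\}$ is null, and (F2) gives the second claim.

**Step 3. There is a largest solution, and it is stable.** By (3), $\Phi(c)\le c/2$ for each constant $c\ge A$. Hence every solution $u$ is at most $A$: otherwise $c=\sup u$ would give $u\le\Phi(c)\le c/2$.

Put $u_0=A$ and $u_{n+1}=\Phi(u_n)$. By induction, these functions are positive and even, decrease with $n$, and dominate every solution. They are stable by Step 1, and they converge uniformly by (F1). By Step 2, their limit $\Delta=\Delta_{T,L}$ is a stable solution. It is even, and it is the largest solution.

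**Step 4. A comparison lemma.** *Let $K\ge|\xi|$ be positive and continuous. Let $\phi>0$ be bounded, with $\phi=W_L(\phi/K)$. Then $f=\phi/K$ satisfies*
$$\int f\le2\int_Bf.\tag{8}$$
*Moreover, if $u$ is stable at $(T,L)$ and $K_T^u\le K$, then $K_T^u=K$ on $X_L$.*

Put $\beta=1_{B^c}/K$ and $Sg=\beta\,Wg$. Then $f=1_Bf+Sf$, and $W\beta\le\frac12$ by the choice of $B$. From $Sf\le\|\phi\|_\infty\beta$ and $S\beta\le\beta/2$ we get $S^nf\to0$ pointwise. Therefore
$$f=\sum_{n\ge0}S^n(1_Bf).$$
For $g\ge0$, Tonelli's theorem gives $\int Sg=\int g\,W\beta\le\frac12\int g$. Summing the series proves (8).

Since $(1+|\xi|)f$ is bounded, (8) shows that $f\in\mathcal H$. As $Wf=Kf$, stability of $u$ gives
$$\int Kf^2=\langle f,Wf\rangle\le\int K_T^uf^2.$$
Because $f>0$ and $K_T^u\le K$, the two continuous functions $K_T^u$ and $K$ agree on $X_L$.

**Step 5. $\Delta$ is the only stable solution; proof of (a) and (c).** Let $u$ be a stable solution. Then $u\le\Delta$, so there is nothing to prove if $\Delta\equiv0$. Otherwise apply Step 4 with $\phi=\Delta$ and $K=K_T^\Delta$. It gives $K_T^u=K_T^\Delta$ on $X_L$. Hence $u=\Delta$ on $X_L$, and then everywhere by (1).

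Every nonzero solution is positive, and so is stable by Step 1. This proves (a).

Let $(T_n,L_n)\to(T,L)$. By (F1), the sequence $\Delta_{T_n,L_n}$ is precompact in $C_0$. By Step 2, each of its limit points is a stable solution at $(T,L)$, and so equals $\Delta_{T,L}$. This proves (c).

**Step 6. Proof of (b) and (d).** Zero is always a solution, so Step 5 shows that
$$\mathcal N:=\{(T,L):\Delta_{T,L}\equiv0\}=\{(T,L):0\text{ is stable at }(T,L)\}.$$
This set is closed by (c). It is preserved when $T$ increases, because $K_T^0$ increases with $T$. It contains all points with $T\ge A/2$, by (5). Its section at each $L$ is therefore an interval $[T_c(L),\infty)$ with $T_c(L)\le A/2$. This proves (b).

Closedness of $\mathcal N$ also gives
$$\liminf_{L\to\infty}T_c(L)\ge T_c(\infty).\tag{9}$$
If $1/\xi$ is not locally integrable, then (7) shows that $0$ is not stable at $(0,\infty)$. Thus $T_c(\infty)>0$, and (9) proves (d).

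This completes the proof of the main theorem of [1].

**Step 7. Proof of (e).** Suppose $T>0$ and $(T,\infty)\in\mathcal N$ is a limit of points $(T_n,L_n)\notin\mathcal N$. We claim that $T=T_c(\infty)$.

By (c), $\Delta_n:=\Delta_{T_n,L_n}\to0$. The functions $\phi_n=\Delta_n/\|\Delta_n\|_\infty$ satisfy
$$\phi_n=W_{L_n}\big(\phi_n/K_{T_n}^{\Delta_n}\big),\qquad K_{T_n}^{\Delta_n}\ge\max(|\xi|,2T_n).$$
By (F1)–(F3), a subsequence converges in $C_0$ to a function $\phi$ with
$$\phi>0,\qquad\phi=W_\infty(\phi/K_T^0).\tag{10}$$
For $T'<T$ we have $K_{T'}^0<K_T^0$. By Step 4, $0$ is therefore not stable at $(T',\infty)$. This proves the claim.

Hence, for each $T>T_c(\infty)$, we have $(T,L)\in\mathcal N$ for all large $L$. Together with (9), this proves (e). ∎

## 3. Maximizers of the pressure

Let $I=X_L\times\{\uparrow,\downarrow\}$. For $j=(k,\sigma)$ write $-j=(-k,-\sigma)$, and let $\int_I$ denote $\sum_\sigma\int d\nu_L(k)$. A *state* is an operator on $\ell^2(I)\oplus\ell^2(I)$ of the form
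$$M=\begin{pmatrix}\gamma&\alpha\\ \alpha^*&1-\bar\gamma\end{pmatrix},\qquad 0\le M\le1,\qquad\alpha_{jl}=-\alpha_{lj},\qquad\int_I(1+|\xi|)\gamma_{jj}<\infty.$$
It is a *BCS state* if $\gamma_{jl}=0$ for $l\ne j$ and $\alpha_{jl}=0$ for $l\ne-j$. This is the translation and $SU(2)$ symmetry condition of [1]. A BCS state is a direct sum of $2\times2$ matrices. For $L=\infty$ we allow only BCS states, as in [1], with measurable entries identified up to null sets.

Put $h(x)=-x\ln x-(1-x)\ln(1-x)$. For $P\in X_L$ put $\alpha^{P\sigma\sigma'}(k)=\alpha_{(k,\sigma),(P-k,\sigma')}$. Define
$$\mathcal F(M)=\int_I\big(\xi\gamma_{jj}-T\,h(M)_{jj}\big)-\sum_{P,\sigma,\sigma'}\big\langle\alpha^{P\sigma\sigma'},W\alpha^{P\sigma\sigma'}\big\rangle,$$
where $h(M)_{jj}$ is a diagonal entry of the upper left block. From $M^2\le M$ we get $\sum_l|\alpha_{jl}|^2\le\gamma_{jj}$, so the last sum converges absolutely by (5).

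The functional $\mathcal F$ is $-P^L$ in the notation of [1]. On BCS states it is $-P^L_{\rm BCS}$, or $-P_{\rm BCS}$ when $L=\infty$. To match the definitions, note two points.

- The antiunitary map $(f,g)\mapsto(\bar g,\bar f)$ conjugates $M$ to $1-M$. So $\int_Ih(M)_{jj}$ is the entropy $-\operatorname{Tr}M\ln M$ per unit volume.
- The interaction term is the Fourier form of $\frac12\int v|\alpha|^2$ per unit volume. The two forms agree by Fubini when $\alpha$ has bounded momentum support, and then by density. The $L^p$ conditions on $v$ in [1] serve only to make the position-space form continuous, by the Hölder and Sobolev inequalities.

Write $\Delta=\Delta_{T,L}$, $E=\sqrt{\xi^2+\Delta^2}$ and $K=K_T^\Delta$. By (7), $K>0$ a.e. Define
$$\gamma_*=\frac12-\frac\xi{2K},\qquad\alpha_*=\frac\Delta{2K},\qquad\Omega=\frac{\xi-E}2-T\ln\big(1+e^{-E/T}\big)+\frac{\Delta^2}{4K}.$$
Terms with a prefactor $T$ are read as zero at $T=0$.

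**Theorem 2.** For all $T\ge0$ and $L\in[L_0,\infty]$,
$$\min\mathcal F=2\int\Omega\,d\nu_L,$$
and this number is continuous in $(T,L)$. The minimizers are exactly the BCS states with
$$\gamma_{jj}=\gamma_*(k),\qquad\alpha_{(k,\uparrow),(-k,\downarrow)}=-\alpha_{(k,\downarrow),(-k,\uparrow)}=c\,\alpha_*(k),\qquad|c|=1.\tag{11}$$

**Proof.** *Integrability and continuity.* Outside $B$ we have
$$0\le E-\xi\le\frac{\Delta^2}{2\xi},\qquad K-E\le2Te^{-\xi/2T},\qquad0\le\xi\gamma_*\le\frac{K-\xi}2.$$
Hence $\xi\gamma_*+|\Omega|\le A\Delta/\xi+2Te^{-\xi/2T}$ there. By (1), Tonelli's theorem and (8),
$$\int_{|k|>R}\frac\Delta\xi\le\tau(R)\int\frac\Delta K\le2\tau(R)\,\nu_L(B).$$
So $\xi\gamma_*$ and $\Omega$ are integrable, and their tails are small uniformly in $L$ and in bounded $T$. Since $\Delta^2/K\le\Delta$, the function $\Omega$ depends continuously on $(T,\xi,\Delta)$. Theorem 1(c) now shows that $\int\Omega\,d\nu_L$ is continuous in $(T,L)$.

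*A tangent line.* Fix $k$ with $K=K(k)>0$, and put $r=E/(2K)$. Then
$$-Th(x)\ge-Th(\tfrac12+r)+K\big((x-\tfrac12)^2-r^2\big),\qquad0\le x\le1,\tag{12}$$
with equality exactly at $x=\frac12\pm r$.

For $T=0$ this is clear, since $r=\frac12$. For $T>0$, the function $y\mapsto-Th(\frac12+\sqrt y)$ has the strictly increasing derivative $T\operatorname{artanh}(2\sqrt y)/\sqrt y$. This derivative equals $K$ at $y=r^2$. So (12) says that a strictly convex function lies above its tangent.

*Lower bound.* Apply (12) to $M$ by the spectral theorem, and take the diagonal entry at $j=(k,\sigma)$. We have
$$\big((M-\tfrac12)^2\big)_{jj}=\sum_l\big(|\gamma_{jl}-\tfrac12\delta_{jl}|^2+|\alpha_{jl}|^2\big),$$
together with the scalar identities
$$Th(\tfrac12+r)=T\ln(1+e^{-E/T})+E(\tfrac12-r),$$
$$\xi x+K(x-\tfrac12)^2=K(x-\gamma_*)^2+\frac\xi2-\frac{\xi^2}{4K}.$$
Substituting these gives
$$\xi\gamma_{jj}-Th(M)_{jj}\ge\Omega+K\sum_l\big(|\gamma_{jl}-\gamma_*\delta_{jl}|^2+|\alpha_{jl}|^2\big).\tag{13}$$
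Integrating over $I$, we obtain
$$\mathcal F(M)-2\int\Omega\ \ge\ \int_IK\sum_l|\gamma_{jl}-\gamma_*\delta_{jl}|^2+\sum_{P,\sigma,\sigma'}\big\langle\alpha^{P\sigma\sigma'},(K-W)\alpha^{P\sigma\sigma'}\big\rangle.\tag{14}$$
Every term on the right is nonnegative, because $\Delta$ is stable.

*The bound is attained.* Since $(\gamma_*-\frac12)^2+\alpha_*^2=r^2$, the $2\times2$ blocks defined by (11) have eigenvalues $\frac12\pm r\in[0,1]$. So (11) defines a state, and (13) is an equality for it. The right side of (14) vanishes because $W\alpha_*=K\alpha_*$, which is the gap equation.

*There are no other minimizers.* Let $M$ be a minimizer. By (14), $\gamma_{jl}=\gamma_*\delta_{jl}$. Equality in (13) forces $((M-\frac12)^2)_{jj}=r^2$, by the equality case of (12). Therefore
$$\sum_l|\alpha_{jl}|^2=\alpha_*(k)^2.\tag{15}$$
If $\Delta\equiv0$, this finishes the proof.

Otherwise $\alpha_*>0$. Each term in the last sum of (14) vanishes. So (4), with $b=\alpha_*$, shows that $\alpha^{P\sigma\sigma'}=c_{P\sigma\sigma'}\,\alpha_*$ for some constants $c_{P\sigma\sigma'}$. Since $\alpha_*$ is even, antisymmetry of $\alpha$ reads
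$$c_{P\sigma\sigma'}\,\alpha_*(k)=-c_{P\sigma'\sigma}\,\alpha_*(k-P),\qquad k\in X_L.$$
Taking the supremum of the absolute values gives $|c_{P\sigma\sigma'}|=|c_{P\sigma'\sigma}|$. If these constants are nonzero, then $\alpha_*$ has period $P$ on $X_L$. As $\alpha_*$ is positive and tends to zero at infinity, this forces $P=0$.

For $P=0$ we get $c_{0\sigma\sigma'}=-c_{0\sigma'\sigma}$. Thus only $c_{0\uparrow\downarrow}=-c_{0\downarrow\uparrow}=:c$ can be nonzero, and (15) gives $|c|=1$. ∎

## 4. The three corrections are necessary

This section is not used in the proofs above. Each example satisfies Assumptions 1.1 and 1.2 of [1], with $\mu=1$ and $Q=\xi+1$.

### 4.1 The critical temperature can vanish

Let $\xi=\operatorname{sgn}(|k|^2-1)\,\big||k|^2-1\big|^{1/2}$ and $w=\lambda e^{-|k|^2}$. Since $1/\xi$ is locally integrable, $W_\infty(1/|\xi|)\le\frac12$ for small $\lambda>0$. Every solution for $L=\infty$ then satisfies $\|u\|_\infty\le\frac12\|u\|_\infty$. Hence $T_c(\infty)=0$.

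The same argument works whenever $1/\xi$ is locally integrable, so the condition in Theorem 1(d) is sharp.

### 4.2 Unbounded functions can satisfy the gap equation

Take $L=\infty$, $T=0$ and $\xi=|k|^2-1$. Let $\psi:\mathbb R\to[0,1]$ be smooth and positive exactly on $(-1,0)$. For numbers $m_j>0$ and $R_j\ge2$ chosen below, set
$$w=e^{-|k|^2}+\sum_{j\ge1}w_j,\qquad w_j(k)=m_jR_j^{-2}\,\psi(|k|-R_j).$$
The Gaussian has $\nu_\infty$-integral at most $1$, and $\int w_j\,d\nu_\infty\le m_j$. Put $\ell_0=0$ and
$$\ell_j=R_1+\dots+R_j,\qquad U_j=2+m_1+\dots+m_j,\qquad Y_j=\{\ell_j+2^{-j}\le|k|\le\ell_j+1\}.$$

Let $k\in Y_j$. If $R_{j+1}-2^{-j-2}<|p|<R_{j+1}$ and $k\cdot p/|p|\ge|k|-2^{-j-2}$, then $k+p\in Y_{j+1}$. Hence $W1_{Y_{j+1}}\ge c_jm_{j+1}$ on $Y_j$, where $c_j>0$ depends only on $j$ and $\ell_j$. Choose recursively
$$m_1=1,\qquad R_j=2^jU_j^2+4\ell_{j-1},\qquad m_{j+1}=(1+2/c_j)(\ell_j+1)^2.$$

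Then $w\le C\langle k\rangle^{-3/2}$. Radial Fourier inversion and integration by parts give, for every $N$,
$$|v(x)|\le C_N\Big(1+\sum_j\frac{m_j}{R_j}\Big)|x|^{-1}\langle x\rangle^{-N}.$$
The sum is finite, so the assumptions of [1] hold.

Let $\underline u=\xi$ on $\bigcup_jY_j$, and $\underline u=0$ elsewhere. On $Y_j$ we have $\Phi(\underline u)\ge c_jm_{j+1}/\sqrt2\ge\xi$. So $\underline u\le\Phi(\underline u)$.

Let $\bar u=U_j$ on $\{\ell_{j-1}\le|k|<\ell_j\}$. Then $\bar u\ge\underline u$. Suppose $|k|<\ell_j$, $i>j$ and $w_i(k-q)\ne0$. Then $R_i/2\le|q|<\ell_i$, so $\bar u(q)/\xi(q)\le U_i/R_i$. For the remaining terms of $w$, use $\bar u/K_0^{\bar u}\le1$. This gives
$$\Phi(\bar u)(k)\le1+m_1+\dots+m_j+\sum_{i>j}\frac{m_iU_i}{R_i}\le U_j.$$
So $\Phi(\bar u)\le\bar u$.

The iterates $\Phi^n(\underline u)$ therefore increase and stay below $\bar u$. By monotone convergence, their limit satisfies (1). It is nonnegative, everywhere finite and unbounded.

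### 4.3 One can have $T_c(L)<T_c(\infty)$ for all large $L$

Take $\xi=|k|-1$, $w=e^{-|k|^2}$ and $T=T_c(\infty)$, which is positive by Theorem 1(d). Step 7, with $T_n\uparrow T$ and $L_n=\infty$, supplies $\phi$ as in (10). This function is smooth, and all its derivatives lie in $C_0$.

Write $m(q)=1/K_T^0(q)=\chi(|q|)$. Here $\chi(t)=\tanh\big(\frac{t-1}{2T}\big)/(t-1)$ is smooth, has bounded derivatives, and satisfies $\chi'(0)>0$.

Put $F_k(q)=w(k-q)m(q)\phi(q)$. Since $\nabla^4|q|=-8\pi\delta_0$, the Leibniz rule gives
$$\nabla^4F_k=-8\pi\chi'(0)\phi(0)\,w(k)\,\delta_0+G_k,$$
where $G_k$ is at most $O(|q|^{-2})$ at the origin and has Gaussian decay. The map $k\mapsto G_k\in L^1$ is continuous and tends to zero at infinity. So the Riemann–Lebesgue lemma holds for $G_k$ uniformly in $k$. Poisson summation then yields
$$W_L(m\phi)(k)=(2\pi)^{-3}\sum_{n\in\mathbb Z^3}\hat F_k(Ln)=\phi(k)-L^{-4}\big(c\,w(k)+o(1)\big),$$
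with $c>0$, uniformly in $k$.

By (F1), $W_Lm$ is uniformly bounded and is at most $\frac12$ outside a fixed ball. We can therefore choose $\epsilon>0$ with $\epsilon(W_Lm-\frac12)\le cw$ for all $L$. For large $L$, the bounded function $\psi=\phi+\epsilon L^{-4}$ satisfies
$$W_L(m\psi)\le\psi-\tfrac14\epsilon L^{-4}\le\theta\psi$$
for some $\theta=\theta(L)\in(0,1)$.

Now $\theta K_T^0\le K_{\theta T}^0$, because $\theta\kappa_T(E)=\kappa_{\theta T}(\theta E)$. So (4), with $b=m\psi$, shows that $0$ is stable at $(\theta T,L)$. Hence
$$T_c(L)\le\theta T<T_c(\infty).$$
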